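\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Soergel-like categories generated by several reflections]{Soergel-like categories generated by several reflections of a cyclic or dihedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

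\begin{abstract}
We study the category generated by the Soergel-like bimodules attached to a set of reflections in a cyclic group of order $d$, and determine when its split Grothendieck ring has finite rank. For the set of all reflections this happens if and only if $d\leq 4$, which answers a question of Gobet and Thiel. For $d$ prime, and for any set of generators when $d$ is odd, we classify the indecomposable objects and present the ring as an amalgamated free product. When $6$ divides $d$, the ring attached to all reflections is not finitely generated. We also settle the finiteness question for dihedral groups, with a full classification when the order is twice an odd prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes what becomes of the Soergel-like category of a cyclic reflection group when several reflections are allowed as generators.

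Soergel \cite{S} realized the Hecke algebra of a Coxeter group as the split Grothendieck ring of a category of graded bimodules, with one generator for each simple reflection. Gobet and Thiel \cite{GT2} carried this construction over to the group $W\subset\C^\times$ of $d$-th roots of unity. Let $R=\C[X]$, and for $A\subseteq W$ consider the $R$--bimodule
$$\cO(A)=\C[X,Y]\Big/\prod_{a\in A}(X-aY).$$
For $T\subseteq W^*:=W\setminus\{1\}$, let $\cB_T$ be the category generated by $R$ and the $B_t:=\cO(1,t)$, $t\in T$, under tensor products, sums, summands and grading shifts. Its split Grothendieck ring $A_T$ is a $\Z[v,v^{-1}]$--algebra.

The main theorem of \cite{GT2} treats the case where $d>2$ and $T$ consists of one generator of $W$. It classifies the indecomposable objects and gives a presentation of $A_T$, which is commutative of rank $d(d-1)+1$. At the end of \cite[Section 3]{GT2}, two problems are left open for $T=W^*$: to parametrize the indecomposable objects, and to decide whether the rank is finite. We solve the second one for every $T$.

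\begin{thm}[Finiteness of the rank]\label{thm:fin}
The ring $A_T$ has finite rank if and only if $T\subseteq\{t,t^{-1}\}$ for some $t$, or $T\subseteq\{t,t^{-1},-1\}$ for some $t$ of order $3$, $4$ or $6$. In particular $A_{W^*}$ has finite rank if and only if $d\leq4$. Its rank is $2$, $7$, $19$ for $d=2,3,4$.
\end{thm}

Now let $d\geq3$ be odd and let $T$ be a nonempty set of generators of $W$. If $d$ is prime, we may take $T=W^*$. Let $\Theta$ consist of one element from each pair $\{q,q^{-1}\}\subset W$ with $q^2\in T$, and set
$$L_{q,j}=\cO\bigl(q^{-j},q^{-j+2},\dots,q^{j}\bigr)[j]\quad(0\leq j\leq d-1),\qquad J=\cO(W^*)[d-2].$$
The $L_{q,j}$ with $j$ even and $2\leq j\leq d-3$ are the \emph{letters of colour $q\in\Theta$}. A \emph{reduced word} is a finite, possibly empty, sequence of letters in which adjacent letters have different colours. We use the same symbol for a word and for the tensor product of its letters. A bimodule is called \emph{free} if it is a sum of shifts of $\cO(W)$. Finally, define Chebyshev polynomials by $\Psi_0=1$, $\Psi_1=x$ and $\Psi_{j+1}=x\Psi_j-\Psi_{j-1}$.

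\begin{thm}[Structure of $\cB_T$ and $A_T$]\label{thm:main}
Let $d$, $T$, $\Theta$ be as above.
\begin{enumerate}
\item For $\epsilon\in\{0,1\}$ and $w$ a reduced word, $J^{\ot\epsilon}\ot_R w$ is the sum of a free bimodule and a non-free indecomposable bimodule $S_{\epsilon,w}$. Up to isomorphism and shift, the indecomposable objects of $\cB_T$ are, without repetition, $\cO(W)$ and the $\cO(a)\ot_R S_{\epsilon,w}$ with $a\in W$.
\item The algebra $A_T$ has generators $s$ and $C_q$ $(q\in\Theta)$, with defining relations
$$\begin{cases}
s^d=1,\quad sC_q=C_qs,\\
\Psi_{d-2}(C_q)=\Psi_{d-2}(C_{q'}),\quad \Psi_{d-1}(C_q)=\Psi_{d-1}(C_{q'}),\\
C_q\Psi_{d-1}(C_q)=(v+v^{-1})\Psi_{d-1}(C_q),\\
s\Psi_{d-1}(C_q)=\Psi_{d-1}(C_q),
\end{cases}$$
for all $q,q'\in\Theta$.
\end{enumerate}
\end{thm}

For $|\Theta|=1$ this is the theorem of \cite{GT2} for odd $d$. In general $A_T$ is the free product of $|\Theta|$ copies of their ring, amalgamated along three central elements. The first problem is thus solved for prime $d$, and Proposition \ref{prop:four} solves it for $d=4$. For composite $d\geq6$ we do not obtain a parametrization for $T=W^*$. We show, however, that a finite presentation cannot exist for all $d$.

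\begin{thm}[Failure of finite generation]\label{thm:six}
If $6$ divides $d$, then $A_{W^*}$ is not finitely generated as a $\Z[v,v^{-1}]$--algebra.
\end{thm}

For a Coxeter group, one can similarly take one generator for each reflection and add the standard bimodules. In type $A_2$ the resulting ring has rank $25$ \cite{GT1}. Finiteness of the rank in type $B_2$ is left open in \cite{GT1}, and the dihedral case is raised again in \cite{GT2}. Let $\cE_m$ be this category, over $\C$, for the dihedral group $G$ of order $2m\geq6$.

\begin{thm}[Dihedral groups]\label{thm:dih}
The split Grothendieck ring of $\cE_m$ has finite rank if and only if $m\leq4$. If $m$ is prime, the indecomposable objects are, up to isomorphism and shift, the $2m$ standard bimodules, $\cO(G)$, and one bimodule for each quadruple $(g,\epsilon,w,g')$. Here $g,g'\in G$ are rotations, and $\epsilon,w$ are as in Theorem \ref{thm:main} for $d=m$ and $T=W^*$.
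\end{thm}

Modulo free summands, the $\cO(A)$ are the permutation matrix factorizations of $X^d-Y^d$. For one colour, their fusion rules go back to Brunner and Roggenkamp \cite{BR}, and their Temperley--Lieb structure to Davydov, Ros Camacho and Runkel \cite{DRR}. The trace of Section \ref{sec:trace} is an elementary form of the quantum trace of \cite{CR}, and we use it as in the theory of negligible morphisms \cite{BW,EO}. Analysing alternating words by Frobenius reciprocity is the method used for pairs of rank two fusion categories in \cite{IMP}; see also \cite{HL}. We extend it to our fusion rules and to any number of colours. It shows that a relation between reduced words would force two colours to generate a ring of finite rank. We exclude this by letting the bimodules act on modules over the dual numbers.

\section{Graded bimodules}\label{sec:bim}

A bimodule is a finitely generated graded $\C[X,Y]$--module, where $X$ gives the left action, $Y$ gives the right action, and both have degree $2$. Morphisms have degree zero, so the Krull--Schmidt property holds. The shift $[1]$ lowers degrees by one and acts as $v$. We write $MN$ for $M\ot_RN$ and $R_a$ for $\cO(a)$. Note that $R_a\cO(A)\cong\cO(aA)$. We say that $M$ \emph{occurs} in $N$ if a shift of $M$ is a summand of $N$. A category is \emph{finite} if it has finitely many indecomposable objects up to isomorphism and shift.

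Let $\cC$ be the monoidal category of bimodules which are killed by $X^d-Y^d$ and are free as left and as right $R$--modules. It contains every $\cB_T$. By \cite[Proposition 3.6]{GT2}, if $t$ has order $n\geq3$ and $1\leq j\leq n-2$, then
\begin{equation}\label{eq:GT}
B_t\,\cO(1,t,\dots,t^j)\cong\cO(1,t,\dots,t^{j+1})\oplus\cO(t,\dots,t^j)[-2].
\end{equation}
By \cite[Theorem 3.10]{GT2}, the indecomposable objects of $\cB_{\{t\}}$ are then the shifts of the $\cO(t^i,t^{i+1},\dots,t^{i+j})$ with $0\leq j<n$. In particular $\cB_{\{t\}}$ contains $R_{t^{\pm1}}$ and $B_{t^{-1}}$, and
\begin{equation}\label{eq:unit}
R\text{ occurs in }R_{t^{-1}}B_tB_t.
\end{equation}

\begin{lemma}\label{lem:central}
Let $M\in\cC$.
\begin{enumerate}
\item We have $R_aM\cong MR_a$ for all $a\in W$.
\item We have $\cO(W)M\cong M\cO(W)$, and this bimodule is free.
\item We have $JM\cong MJ$. Up to a shift, this is the kernel of a surjection from a free bimodule onto $M$.
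\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the two bimodules are $M$ with $(X,Y)$ acting as $(aX,Y)$ and as $(X,a^{-1}Y)$. Multiplication by $\beta^n$ in degree $n$, where $\beta^2=a^{-1}$, is an isomorphism between them.

For (2), we have $\cO(W)M=R\ot_{\C[X^d]}M$. As a $(\C[X^d],R)$--bimodule, $M$ is a sum of shifts of $R$, and these shifts are determined by its Hilbert series. The other side is symmetric.

For (3), tensor the exact sequence $0\to\cO(W^*)[-2]\to\cO(W)\to R\to0$ with $M$ on either side. Then apply (2), Schanuel's lemma over the ring $\cO(W)$, and cancellation.
\end{proof}

We shall also use that a simple singularity has finitely many indecomposable graded maximal Cohen--Macaulay modules up to shift \cite[Chapters 9, 10, 15]{Y}. We need this for $U^2-V^2$, for $U^3-V^3$, and for a nondegenerate quadric in three variables. For $U^2-V^2$ there are three such modules, all cyclic.

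\section{Finiteness of the rank}\label{sec:fin}

Let $\eps$ be a variable of the same degree as $X$. Bimodules act on graded $\C[X,\eps]$--modules by tensor product over $R$. For $c\in\C$, set
$$E_c=\C[X,\eps]/(\eps^2,X-c\eps),\qquad F_c=\C[X,\eps]/(\eps^2,X^2-c\eps X).$$
Since $(X-c\eps)(X-tc\eps)\equiv X^2-(1+t)c\eps X$ modulo $\eps^2$, we have
\begin{equation}\label{eq:test}
B_tE_c\cong F_{(1+t)c}.
\end{equation}

\begin{lemma}\label{lem:orbit}
Let $\cB\subseteq\cC$ be closed under tensor products, sums, summands and shifts, and contain $B_t$ for some $t$ of order at least $3$. Assume that there are $M\in\cB$ and $\rho\in\C$ with $|\rho|\notin\{0,1\}$ such that $F_{(1+t)\rho c}$ occurs in $ME_c$ for all $c\neq0$. Then $\cB$ is not finite.
\end{lemma}

\begin{proof}
Let $N=R_{t^{-1}}B_tM$. By \eqref{eq:test} and \eqref{eq:unit}, $E_{\rho c}$ occurs in $NE_c$. Hence $E_{\rho^n}$ occurs in $N^nE_1$ for all $n\geq 0$. These modules are cyclic, hence indecomposable, and their annihilators are distinct. But for each bimodule $S$, only finitely many of them occur in the finite-dimensional module $SE_1$.
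\end{proof}

\begin{prop}\label{prop:two}
If $t,u\in W$ have order at least $3$ and $u\neq t^{\pm1}$, then $\cB_{\{t,u\}}$ is not finite.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:orbit} with $M=B_u$ and $\rho=(1+u)/(1+t)$.
\end{proof}

\begin{prop}\label{prop:minus}
Let $t$ have order at least $3$. Then $\cB_{\{t,-1\}}$ is finite if and only if this order is $3$, $4$ or $6$.
\end{prop}

\begin{proof}
Put $U=X^2$, $V=Y^2$ and $R'=\C[U]$, so that $B_{-1}=R\ot_{R'}R$. Let $\cB'$ be the category of $R'$--bimodules generated by the restrictions of the objects of $\cB_{\{t\}}$. For $M_i\in\cB_{\{t\}}$ we have
\begin{equation}\label{eq:cut}
M_0B_{-1}M_1\cdots B_{-1}M_n\cong M_0\ot_{R'}M_1\ot_{R'}\cdots\ot_{R'}M_n.
\end{equation}
As $\cB_{\{t\}}$ is finite, it follows that $\cB_{\{t,-1\}}$ is finite if and only if $\cB'$ is. The objects of $\cB'$ are maximal Cohen--Macaulay over $\C[U,V]/(U^k-V^k)$, where $k$ is the order of $t^2$. So $\cB'$ is finite when $t$ has order $3$, $4$ or $6$.

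In the other cases we apply Lemma \ref{lem:orbit} to $\cB'$, with $U$ in place of $X$ and $t^2$ in place of $t$. The restriction of $\cO(A)$ splits into the classes of even and of odd polynomials. The even part of $B_t$ is $\C[U,V]/(U-V)(U-t^2V)$, which is the required generator. Let $M$ be the odd part of $\cO(1,t,t^2,t^3)$, and let $e_i$ be the elementary symmetric functions of $1,t,t^2,t^3$.

For $c\neq0$, the module $M\ot_{R'}E_c$ is $M/Y^4M$, with $Y^2=c\eps$. It has dimension $8$ and is generated over $\C[U,\eps]/(\eps^2)$ by $X$ and $Y$. These satisfy
$$U^2Y=c\eps U(e_1X-e_2Y),\qquad U^2X=c\eps U\bigl((e_1^2-e_2)X+(e_3-e_1e_2)Y\bigr),$$
and by dimension these are defining relations. The $2\times2$ matrix appearing here has trace and determinant
$$e_1^2-2e_2=(1+t^2)(1+t^4),\qquad e_2^2-e_1e_3=t^2(1+t^2)^2(1+t+t^2+t^3+t^4).$$
With $y=t+t^{-1}$, its eigenvalues are therefore $(1+t^2)t^2\xi$, where
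$$\xi^2-(y^2-2)\xi+(y^2+y-1)=0.$$
The discriminant is $(y+2)(y^3-2y^2-4y+4)$. It is nonzero, because the cubic is irreducible over $\mathbb{Q}$ and has a root greater than $2$. So the matrix is diagonalizable, and $F_{(1+t^2)t^2\xi c}$ occurs in $M\ot_{R'}E_c$ for both roots $\xi$.

It remains to find a root with $|\xi|\notin\{0,1\}$. The product of the roots is the real number $y^2+y-1$. It equals $\pm1$ only for $y\in\{-2,-1,0,1\}$, and these values are excluded. So we are done if it is nonzero. If it is zero, one root is $-y-1=(-1\pm\sqrt5)/2$.
\end{proof}

\begin{prop}\label{prop:four}
Let $d=4$, and let $I_{j,k}$ be the ideal $(X^j,Y^k)$ of $\cO(W)$. Up to shift, the indecomposable objects of $\cB_{W^*}$ are the $13$ of $\cB_{\{i\}}$, together with
$$\cO(1,-1),\quad\cO(i,-i),\quad I_{1,2},\quad I_{2,1},\quad I_{1,1},\quad I_{1,3}.$$
\end{prop}

\begin{proof}
Inducing the three indecomposable modules over $U^2-V^2$ on both sides gives $B_{-1}$, $R_iB_{-1}$ and $\cO(W)$. By \eqref{eq:cut}, every new indecomposable object thus occurs in some $M_0B_{-1}M_1$ with $M_0,M_1\in\cB_{\{i\}}$. The non-free indecomposable objects of $\cB_{\{i\}}$ are the $R_a$, $R_aB_i$ and $R_aJ$. By Lemma \ref{lem:central}, it suffices to decompose $B_iB_{-1}$, $B_{-1}B_i$ and $B_iB_{-1}B_i$, and then to close the list under twists by $R_a$ and syzygies.

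Let $a_1\in B_i$ be the linear form equal to $X$ on the line $X=Y$ and to $-X$ on the line $X=iY$. Then $a_0=1$ and $a_1$ form a left basis, with $Y^2a_0=Xa_1$ and $Y^2a_1=X^3a_0$. Symmetrically, there is a right basis with $X^2b_0=Yb_1$ and $X^2b_1=Y^3b_0$. On the other hand, $I_{j,k}$ has generators $g,h$ and relations $Y^kg=X^jh$, $X^{4-j}g=Y^{4-k}h$. Comparing presentations, we get up to shifts
$$B_iB_{-1}\cong I_{1,2},\qquad B_{-1}B_i\cong I_{2,1},\qquad B_iB_{-1}B_i\cong I_{1,1}\oplus I_{1,3}.$$
The last two summands are generated by $a_0\ot b_1,a_1\ot b_0$ and by $a_0\ot b_0,a_1\ot b_1$.

Twists fix these ideals. Up to shift, the syzygy of $I_{j,k}$ is $I_{j,4-k}\cong I_{4-j,k}$, and that of $\cO(1,-1)$ is $\cO(i,-i)$. So the list is closed. The first Fitting ideals of the four ideals have colength at most $2$. A decomposable one would be a sum of shifts of some $\cO(A)$ and $\cO(W\setminus A)$, giving colength at least $3$. Finally, Fitting ideals and degrees of generators distinguish the four ideals.
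\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
The category $\cB_{\{-1\}}$ has two indecomposable objects up to shift, and $\cB_{\{t,t^{-1}\}}=\cB_{\{t\}}$ is finite for every $t$. The criterion now follows from Propositions \ref{prop:two} and \ref{prop:minus}. If $d\geq5$, Proposition \ref{prop:two} applies to a generator of $W$ and its square. The ranks for $d=3$ and $d=4$ are given by \cite{GT2} and Proposition \ref{prop:four}.
\end{proof}

\section{Traces and Frobenius reciprocity}\label{sec:trace}

In this section and the next two, $d$, $T$ and $\Theta$ are as in Theorem \ref{thm:main}. We identify objects with their classes. The category $\cB_T$ is generated by the $R_a$ and the $L_q:=L_{q,1}$. By \eqref{eq:GT} we have $L_{q,j}=\Psi_j(L_q)$. Moreover $L_{q,d-2}=J$ and $L_{q,d-1}=\cO(W)[d-1]$ for every $q\in\Theta$.

Let $K$ be the quotient of $A_T$ by the ideal spanned by the free bimodules. The non-free indecomposable objects, with all their shifts, form a $\Z$--basis $\bB$ of $K$ with nonnegative structure constants. The \emph{constituents} of an element are the basis elements appearing in it. The relation $\Psi_{d-1}(L_q)=0$ gives the usual truncated Clebsch--Gordan rule in $K$:
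\begin{equation}\label{eq:CG}
L_{q,i}L_{q,j}=\sum_{\substack{|i-j|\leq k\leq\min(i+j,\,2d-4-i-j)\\ k\equiv i+j\ (\mathrm{mod}\ 2)}}L_{q,k}\qquad(0\leq i,j\leq d-2).
\end{equation}
In particular $J^2=1$ and $L_q=JL_{q,d-3}$ in $K$.

For $M\in\cC$, let $M_a$ be the $a$--eigenspace of $X$ on the fibre $M/(Y-1)M$. For an endomorphism $f$ of $M$, set
$$\tr(f)=\sum_{a\in W}a\,\mathrm{Tr}(f|M_a),\qquad\delta(M)=\tr(\mathrm{id}_M).$$
By homogeneity, $\dim(MN)_c=\sum_{ab=c}\dim M_a\dim N_b$. Hence $\delta$ induces a ring homomorphism $K\to\C$. We have $\delta(L_{q,j})=(q^{j+1}-q^{-j-1})/(q-q^{-1})$, which is nonzero for $j\leq d-2$. Writing $[M:S]$ for the multiplicity of an indecomposable summand $S$, define
$$(M,N)=\sum_{\delta(S)\neq0}[M:S]\,[N:S].$$
This induces a symmetric bilinear form on $K$.

\begin{lemma}\label{lem:frob}
For $x=L_{q,j}$ and $M,N\in\cC$, we have $(xM,N)=(M,xN)$ and $(Mx,N)=(M,Nx)$.
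\end{lemma}

\begin{proof}
We may assume that $x$ is $L:=L_q$. Exchanging $X$ and $Y$ reverses tensor products, fixes $L$ and conjugates $\delta$. So it suffices to prove the first equality.

Call $f:M\to N$ negligible if $\tr(gf)=0$ for all $g:N\to M$. These morphisms form an ideal. An endomorphism of an indecomposable $S$ is a scalar $\lambda$ plus a nilpotent, so its trace is $\lambda\delta(S)$. It follows that $(M,N)$ is the dimension of $\mathrm{Hom}(M,N)$ modulo negligible morphisms. We must show that $L\ot-$ is self-adjoint and preserves this ideal.

Let $\gamma=q+q^{-1}$ and $h(X,Y)=X^2-\gamma XY+Y^2$. Then $LL$ is a shift of $\C[X,Z,Y]/(h(X,Z),h(Z,Y))$. Since
$$h(X,Z)-h(Z,Y)=(X-Y)(X+Y-\gamma Z),$$
there is a morphism $\eta:R\to LL$ with $\eta(1)=X+Y-\gamma Z$. Define $\pi:LL\to R$ by setting $X=Y$ and taking the coefficient of $Z$ in the basis $1,Z$. Both $(1\ot\pi)(\eta\ot1)$ and $(\pi\ot1)(1\ot\eta)$ fix the generator of $L$. Hence $L\ot-$ is self-adjoint.

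For $g:LN\to LM$, put $p(g)=(\pi\ot1)(1\ot g)(\eta\ot1):N\to M$. We claim that $\tr(p(g))=-\tr(g)$ when $N=M$. The space $(LM)_b$ is the sum of the $M_a$ with $b/a=q^{\pm1}$; let $g_{b,a}$ be the corresponding diagonal blocks of $g$. At the point $(X,Z,Y)=(a,b,a)$, the maps $\eta$ and $\pi$ are multiplication by $2a-\gamma b$ and $(2b-\gamma a)^{-1}$, whose product is $-b/a$. Both vanish at points with $X\neq Y$. So $p(g)$ acts on $M_a$ by $-\sum_b(b/a)g_{b,a}$, and the claim follows.

If $f$ is negligible, we get $\tr(g(1\ot f))=-\tr(p(g)f)=0$ for all $g$. Hence $1\ot f$ is negligible.
\end{proof}

\begin{prop}\label{prop:ortho}
We have $\delta(S)\neq0$ for all $S\in\bB$. Thus $\bB$ is orthonormal.
\end{prop}

\begin{proof}
Let $K_0\subseteq K\ot\mathbb{R}$ be spanned by the basis elements with $\delta=0$. It is the radical of the form, so it is stable under $L_q$ by Lemma \ref{lem:frob}. The element $\sum_{j=0}^{d-2}\sin\bigl(\frac{(j+1)\pi}{d}\bigr)L_{q,j}$ is an eigenvector of $L_q$ with eigenvalue $2\cos(\pi/d)$. So each $L_{q,j}$ with $j\leq d-2$ multiplies it by a positive number, and a positive multiple $e$ of it is idempotent. Let $\kappa>0$ be the coefficient of $1$ in $e$.

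Take $S\in\bB$ with $\delta(S)\neq0$. Write $eS=x+y$, where $y$ is the component in $K_0$ with respect to $\bB$, and let $y'$ be the component of $ex$ in $K_0$. All these elements have nonnegative coefficients. From $e^2S=eS$ we get $y=y'+ey$. Multiplying by $e$ gives $ey'=0$, so $y'=0$ because $ey'\geq\kappa y'$. Since $x\geq\kappa S$, we have $y'\geq\kappa y$, and so $y=0$.

Hence all constituents of $L_qS$ have nonzero $\delta$. Every element of $\bB$ occurs in some $L_{q_1}\cdots L_{q_n}R_a$, and we conclude by induction on $n$.
\end{proof}

\section{Classification of indecomposable objects}

We compute in $K$. By \eqref{eq:CG}, a product of letters of one colour is a sum of copies of $1$ and of letters of that colour. For a letter $x=L_{q,j}$ we have
\begin{equation}\label{eq:square}
x^2=1+L_{q,2}+\dots+L_{q,2k},\qquad k=\min(j,d-2-j)\geq1.
\end{equation}
As $d$ is odd and $j$ is even, $k$ determines $j$. Moreover $x$ is a constituent of $L_{q,2}x$, and every letter of colour $q$ is a constituent of a power of $x$. Finally
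\begin{equation}\label{eq:nofix}
xS\neq S\quad\text{and}\quad Sx\neq S\qquad\text{for all }S\in\bB.
\end{equation}
Indeed $xS=S$ would give $L_{q,2}S=0$ by \eqref{eq:square}, whereas $\delta(L_{q,2}S)\neq0$. The other side is the same.

\begin{prop}\label{prop:simple}
Every reduced word belongs to $\bB$.
\end{prop}

\begin{proof}
Suppose not, and let $n+1\geq2$ be the least length of a reduced word outside $\bB$. All reduced words of length at most $n$ then lie in $\bB$, and we use this throughout.

\emph{Step 1. There is a reduced word $xwy$ of length $n+1$, with $x,y$ letters, such that $xw=wy$.} Let $zwz'$ be a reduced word of length $n+1$ outside $\bB$. It is nonzero because $\delta(zwz')\neq0$. Hence
$$1<(zwz',zwz')=(z^2w,wz'^2).$$
Expand both squares by \eqref{eq:square}. We have $(w,w)=1$, and the terms $(xw,w)$ and $(w,wy)$ vanish by \eqref{eq:nofix}. So $(xw,wy)\neq0$ for some letters $x,y$ of the colours of $z,z'$, which means that $xw=wy$.

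\emph{Step 2. For any word as in Step 1, the letters $x$ and $y$ have the same colour, and $w$ commutes with all letters of that colour.} Let $a$ and $c$ be the colours of $x$ and $y$, and let $x'=L_{a,j}$ be a letter. For some $k$, the basis element $x'w$ is a constituent of $x^kw=wy^k$. By \eqref{eq:nofix}, it follows that $x'w=wy'$ for a letter $y'$ of colour $c$. Counting constituents in $x'^2w=wy'^2$ and using \eqref{eq:square}, we find $y'=L_{c,j}$. For $j=2$, applying $\delta$ gives $a^2+a^{-2}=c^2+c^{-2}$. Hence $a=c$.

In particular $w$ is nonempty. Call $(a,w)$ a \emph{commuting pair} if $w$ is a reduced word of length $n-1$ which neither begins nor ends with the colour $a$, and which commutes with all letters of colour $a$. We have shown that such a pair exists.

\emph{Step 3. Let $(a,w)$ be a commuting pair, where $w$ begins with the colour $b$. Write $w=w'z$ with $z$ a letter. Then $(b,xw')$ is a commuting pair for every letter $x$ of colour $a$.} Let $y=L_{b,2}$. Since $w$ is a constituent of $yw$, the element $xw=wx$ is a constituent of $ywx=yxw$. Thus
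$$0\neq(yxw'z,xw'z)=(yxw',xw'z^2).$$
By \eqref{eq:square} and \eqref{eq:nofix}, we get $y(xw')=(xw')y'$ for a letter $y'$ of the colour of $z$. The word $yxw'y'$ is reduced of length $n+1$, so Step 2 applies to it and proves the claim.

\emph{Step 4.} Step 3 deletes the last letter of the word, puts an arbitrary letter of colour $a$ in front, and exchanges the roles of $a$ and $b$. Iterating it $n-1$ or $n$ times, we obtain every reduced word $u$ of length $n-1$ in the colours $a$ and $b$. So each such $u$ forms a commuting pair with one of these two colours.

A reduced word $xux'$ of length $n+1$ in these colours therefore equals $uxx'$, where $x$ and $x'$ have the same colour. This is a sum of shorter reduced words. Consequently all products of $L_a$ and $L_b$ lie in the span of the finitely many $J^\epsilon w$ with $w$ reduced of length at most $n$. Hence $\cB_{\{a^2,b^2\}}$ is finite, contradicting Proposition \ref{prop:two}.
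\end{proof}

The elements $g=v^kR_aJ^\epsilon$ form a central subgroup of $K^\times$ which permutes $\bB$. Distinct triples $(k,a,\epsilon)$ clearly give distinct elements.

\begin{prop}\label{prop:distinct}
If $w,w'$ are reduced words and $gw=w'$, then $g=1$ and $w,w'$ are the same word.
\end{prop}

\begin{proof}
Suppose first that $w$ and $w'$ begin with different colours, or that exactly one of them is empty. The reverse of $w'$ followed by $w$ is then a nonempty reduced word $u$, and $(gw,w')=(gu,1)$. If $u$ begins with the colour $b$, then $gu$ is a constituent of $L_{b,2}gu$. As $1$ is not a constituent of $L_{b,2}$, we get $gu\neq1$, and so $(gw,w')=0$.

Now let $w=xu$ and $w'=x'u'$, with $x,x'$ letters of the same colour. Then $1=(gw,w')=(gx'xu,u')$. By the first case, the letters appearing in $x'x$ contribute zero. So $1$ is a constituent of $x'x$, which forces $x=x'$, and then $gu=u'$. We conclude by induction on the length.
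\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
By \eqref{eq:CG} and Lemma \ref{lem:central}, the elements $v^kR_aJ^\epsilon w$ span $K$. By Propositions \ref{prop:simple} and \ref{prop:distinct}, they are distinct elements of $\bB$. Hence they exhaust $\bB$.
\end{proof}

\section{A presentation of the Grothendieck ring}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Let $A$ be the algebra with the stated presentation, and let $\zeta$ generate $W$. By Lemma \ref{lem:central} and the identities $L_{q,j}=\Psi_j(L_q)$, there is a homomorphism $A\to A_T$ with $s\mapsto R_\zeta$ and $C_q\mapsto L_q$.

In $A$, the elements $\mathsf{J}=\Psi_{d-2}(C_q)$ and $\mathsf{P}=\Psi_{d-1}(C_q)$ do not depend on $q$, so they are central. The multiples of $\mathsf{P}$ by $\Z[v,v^{-1}]$ form an ideal. Modulo this ideal, the $\Psi_j(C_q)$ satisfy \eqref{eq:CG}. In particular $\mathsf{J}^2\equiv1$ and $C_q\equiv\mathsf{J}\Psi_{d-3}(C_q)$. Hence $A$ is spanned by $\mathsf{P}$ and the $s^i\mathsf{J}^\epsilon w$, where $0\leq i<d$ and $w$ is a reduced word in the $\Psi_j(C_q)$.

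By part (1), the image of this spanning family is a basis of $A_T$. So the homomorphism is bijective.
\end{proof}

\section{Failure of finite generation}

Assume that $6$ divides $d$, and let $\omega\in W$ have order $3$. Let $V$ be a variable of degree $4$. Consider a graded $\C[X,V]$--module $N$, concentrated in even degrees and free of finite rank over $\C[X]$. Giving $N$ amounts to giving the space $\Gamma=N/(X-1)N$, the operator $V$ on it, and the filtration by the images $\Gamma_i$ of the degree $2i$ parts, subject to $V\Gamma_i\subseteq\Gamma_{i+2}$.

For $\lambda\in\C$, define $N_\lambda$ as follows. Take $\Gamma=\C^3$, with coordinates $m_k$ indexed by $k\in\Z/3$, and $V=\mathrm{diag}(\omega^k)$. Put
$$p=(1,1,1),\qquad\ell_k=\lambda\omega^k+\omega^{-k},\qquad\ell(m)=\sum_k\ell_km_k.$$
The filtration is $\Gamma_{-1}=0$, $\Gamma_0=\C p$, $\Gamma_1=\ker\ell$, $\Gamma_2=\Gamma$. A morphism $N_\lambda\to N_\mu$ is diagonal and preserves $\C p$, so it is scalar. Hence the $N_\lambda$ are indecomposable and pairwise non-isomorphic. Set
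$$\varphi(\lambda)=-\frac{\lambda^3+4}{3\lambda^2}.$$

\begin{lemma}\label{lem:lattes}
If $\lambda\neq0$, $\lambda^3\neq8$ and $\varphi(\lambda)\neq0$, then $B_{-\omega^2}N_\lambda\cong B_{\omega^2}N_{\varphi(\lambda)}$.
\end{lemma}

\begin{proof}
We compute the data $\Gamma'$ attached to $B_{t^{-1}}N_\lambda$, for $t=\pm\omega$ and $\lambda\neq0$. We have $\Gamma'=N_\lambda/(X-1)\oplus N_\lambda/(X-t)$. Identify the second summand with $\Gamma$ by sending an element of degree $2i$ to $t^{i-1}$ times its class in $\Gamma$. Then $\Gamma'=\Gamma\oplus\Gamma$, with operator $V\oplus\omega^2V$ and filtration
$$\Gamma'_i=\{(m,t^{i-1}m)\mid m\in\Gamma_i\}+(\Gamma_{i-1}\oplus\Gamma_{i-1}).$$
Writing $\ell'(m,m')=t\ell(m)-\ell(m')$, we get $\Gamma'_3=\Gamma'$ and
$$\Gamma'_0=\C(tp,p),\quad\Gamma'_1=\{(m,m')\mid\ell(m)=0,\ m'-m\in\C p\},\quad\Gamma'_2=\ker\ell'.$$

The $\omega^j$--eigenspace has coordinates $(m_j,m'_{j+1})$. Let $f_k$ be the vector $(\ell_{k+2},\ell_k)$ in the $\omega^{k+1}$--eigenspace. Let $g_k$ be the vector $(-\ell_{k+1},-\ell_{k+2})$ in the $\omega^{k+2}$--eigenspace. We have $\sum_k\ell_k=0$ and $\ell_{k+1}\ell_{k+2}-\ell_k^2=-3\lambda\neq0$. It follows that the $f_k,g_k$ form a basis of $\Gamma'$, and that the $f_k+g_k$ form a basis of $\Gamma'_1$. With $\alpha_k=t\ell_{k+1}-\ell_k$, the same identities give
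$$\sum_k\alpha_k(f_k+g_k)=-3\lambda\,(tp,p),\qquad\ell'(f_k)=-\ell'(g_k)=\ell_{k+2}\alpha_k.$$

Suppose that all $\alpha_k$ are nonzero. In the basis $\alpha_kf_k,\alpha_kg_k$, the operator and the filtration depend only on the point $(a_0:a_1:a_2)$, where $a_k=\ell_{k+2}\alpha_k^2$.

For $t=\omega$ we have $\alpha_k=(\omega^2-1)\lambda\omega^k\neq0$, and $(a_k)$ is proportional to $(\lambda+\omega^{k+2})$. For $t=-\omega$ we have $\alpha_k=\lambda\omega^{k+1}-2\omega^{-k}$, which is nonzero if $\lambda^3\neq8$. In that case $a_k=\omega(\lambda^3+4-3\lambda^2\omega^{k+2})$, so $(a_k)$ is proportional to $(\varphi(\lambda)+\omega^{k+2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $M_\lambda=N_\lambda\ot_{\C[V]}\C[Y]$, where $V=Y^2$. Over $\C[X,V]$ this is $N_\lambda\oplus N_\lambda[-2]$, so the $M_\lambda$ are pairwise non-isomorphic.

Consider $\cO(1,-\omega,-\omega^2)$ as a $\C[X,V]$--module. At $X=1$, the variable $Y$ takes the values $(1,-\omega^2,-\omega)$. Their squares are $(1,\omega,\omega^2)$, and the vector $(1,-\omega^2,-\omega)$ lies in $\ker\ell$ for $\lambda=2$. So this module is $N_2$, and
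$$M_2\cong\cO(1,-\omega,-\omega^2)B_{-1}\in\cB_{W^*}.$$

Let $\Lambda$ be the set of $\lambda$ such that $\varphi^n(\lambda)=2$ for some $n\geq1$. We have $\varphi(0)=\varphi(\infty)=\infty$. Also $\varphi$ sends the cube roots of $8$ to the cube roots of $-1$, which it fixes. Hence Lemma \ref{lem:lattes} applies to every $\lambda\in\Lambda$. By \eqref{eq:unit}, $M_\lambda$ then occurs in $R_{-\omega}B_{-\omega^2}B_{\omega^2}M_{\varphi(\lambda)}$. By induction, $M_\lambda\in\cB_{W^*}$ for all $\lambda\in\Lambda$.

The point $2$ is preperiodic but not periodic, so $\Lambda$ is an infinite set of preperiodic points. By Northcott's theorem \cite{N}, a rational map over $\mathbb{Q}$ of degree at least $2$ has finitely many preperiodic points of bounded degree. So the elements of $\Lambda$ have unbounded degree over $\mathbb{Q}(W)$.

The group $\mathrm{Aut}(\C/\mathbb{Q}(W))$ acts on bimodules through the coefficients of their presentations. It fixes the $B_t$, so it acts on $A_{W^*}$ by algebra automorphisms. Its orbits are finite, since each indecomposable object is a summand of a fixed object. If $A_{W^*}$ were finitely generated, a subgroup of finite index would act trivially, and the orbits would have bounded size. But an automorphism $\tau$ sends $M_\lambda$ to $M_{\tau(\lambda)}$, a contradiction.
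\end{proof}

\begin{remark}
The map $\varphi$ describes multiplication by $\sqrt{-3}$ on the abscissa of the elliptic curve $y^2=x^3+1$. The parameters above are thus abscissas of torsion points.
\end{remark}

\section{Dihedral groups}

Let $\tR=\C[z,z']$ and $Q=zz'$. For $q^{2m}=1$, let $r_q$ be the reflection exchanging $qz$ and $q^{-1}z'$. Its ring of invariants is $\C[X_q,Q]$, where $X_q=qz+q^{-1}z'$. The $r_q$ generate $G$. The category $\cE_m$ is generated by the $\tB_r=\tR\ot_{\tR^r}\tR[1]$ and by the standard bimodules $\tR_g$, which are $\tR$ with right action twisted by $g\in G$. We have
$$\tR_g\tB_r\cong\tB_{grg^{-1}}\tR_g,\qquad\tR_r\tB_r\cong\tB_r\cong\tB_r\tR_r.$$
For $A\subseteq G$, let $\cO(A)$ be the ring of functions on the union of the reversed graphs of the elements of $A$. We use the following result of Soergel \cite[Section 4]{S}. If two reflections $r,r'$ generate $G$, then $C'_x\mapsto\cO(\{y\leq x\})[\mathrm{length}(x)]$ is a ring homomorphism from the Hecke algebra of $(G,\{r,r'\})$ to the split Grothendieck ring. Here $C'_x$ is the Kazhdan--Lusztig basis.

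Identify each $\C[X_q,Q]$ with $\Sigma=\C[X,Q]$. For $q\neq\pm1$, let $\tL_q$ be the $\Sigma$--bimodule $\tR[1]$, with $X$ acting by $X_1$ on the left and by $X_q$ on the right. Reduction modulo $Q$ is a monoidal functor, and it sends $\tL_q$ to $\cO(q,q^{-1})[1]$.

\begin{prop}\label{prop:dihfin}
The category $\cE_m$ is finite if and only if $m\leq4$.
\end{prop}

\begin{proof}
The product $\tL_{q_1/q_0}\cdots\tL_{q_n/q_{n-1}}$ occurs in the restriction of $\tB_{r_{q_0}}\cdots\tB_{r_{q_n}}$ to the invariants of $r_{q_0}$ and $r_{q_n}$. Suppose that $\cE_m$ is finite. Reducing modulo $Q$, we see that the products of the $R_{q^{-1}}B_{q^2}$ have finitely many indecomposable summands up to shift. Theorem \ref{thm:fin} then gives $m\leq4$. The case $m=3$ is in \cite{GT1}, so let $m=4$.

There are two subgroups $H_\pm$ generated by two distinct commuting reflections $r,r'$. Their invariants are $\C[Q,z^2\pm z'^2]$, and $\tB_r\tB_{r'}\cong\tR\ot_{\tR^{H_\pm}}\tR[2]$. Take a product of $\tB_r$'s with adjacent reflections distinct, and cut it wherever they commute. It occurs in a tensor product of the resulting pieces over the rings $\tR^{H_\pm}$. Within a piece, the two neighbours of a reflection $r$ are equal or conjugate under $r$. Using $\tB_r\cong\tB_r\tR_r$, we can therefore rewrite the piece as $(\tB_r\tB_{r'}\tB_r\cdots)\tR_g$. By Soergel's result, the pieces have finitely many indecomposable summands in all.

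It remains to treat products of the restrictions of these summands to the rings $\tR^{H_\pm}$. If the left and right groups differ, such a product is maximal Cohen--Macaulay over the quadric $U^2-V^2=4Q^2$. A product involving both groups is thus a product of at most two such modules, which leaves finitely many summands.

A product involving one group only is maximal Cohen--Macaulay over $\C[Q,U,V]/(U^2-V^2)$. By \cite{BGS} and \cite[Section 5]{BD}, the indecomposable modules of this kind are the ring itself, its two quotients by $U\pm V$, and its ideals $(U\pm V,Q^k)$ with $k\geq1$. The two quotients form a group under tensor product. Consider the modules on which multiplication by $Q^n$ factors through a free module. They are closed under summands and, as in Lemma \ref{lem:central} (2), under tensoring with any of our modules. The ideal $I=(U\pm V,Q^k)$ is among them exactly when $k\leq n$, since $Q^k\in I$ and $\mathrm{Tor}_1(I,\C[Q])\cong\C[Q]/(Q^k)$. Hence $k$ stays bounded in products of finitely many given modules.
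\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dih}]
By Proposition \ref{prop:dihfin}, we may assume that $m=d$ is an odd prime. Put $r=r_1$ and $\Sigma=\tR^r$, and let $\iota(M)=\tR\ot_\Sigma M\ot_\Sigma\tR[1]$. The restriction of $\iota(M)$ has class $v(1+v^{-2})^2M$, so $\iota$ is injective on classes. By flat base change, the graded endomorphism ring of $\iota(M)$, modulo the positive degree part of $\tR\ot\tR$, is a quotient of that of $M$. By Nakayama's lemma, $\iota$ therefore preserves indecomposability.

Let $q\in\Theta$, and let $h$ be the reflection sending $X_1$ to $X_q$. It is the longest element of $(G,\{r,r_q\})$, and $\iota(M\tL_q)\cong\iota(M)\tR_h\tB_r$. Let $x_j=rr_qr\cdots$ have length $j+1$. Soergel's result gives by induction
$$\iota\bigl(\Psi_j(\tL_q)\bigr)=\cO(\{y\leq x_j\})\,\tR_{h^j}\,[j+1]\qquad(0\leq j\leq m-1).$$
So $\Psi_j(\tL_q)$ is the class of a bimodule lifting $L_{q,j}$. For $j=m-2$ and $j=m-1$, the right-hand side is a shift of $\cO(G\setminus\{1,r\})$ and of $\cO(G)$ respectively. These two lifts are thus independent of $q$. The second is a shift of $\Pi=\Sigma\ot_{\tR^G}\Sigma$, and $\tL_q\Pi=(v+v^{-1})\Pi$. As in the proof of Theorem \ref{thm:main} (2), the products of the $\tL_q$ lie in the span of $\Pi$ and of the lifts of the $J^\epsilon w$.

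Let $M$ be such a lift; it is free as a right $\Sigma$--module. The ring $\Pi$ is obtained from $\Sigma$ by adjoining a root of a monic polynomial. Hence $\mathrm{Hom}_\Pi(M,\Pi)\cong\mathrm{Hom}_\Sigma(M,\Sigma)$ up to a shift, compatibly with reduction modulo $Q$. So every surjection from $M/QM$ onto a shift of $\Pi/Q\Pi=\cO(W)$ lifts to $M$. The lift is surjective by Nakayama's lemma, and it splits. It follows that $M$ is a sum of shifts of $\Pi$ and of a bimodule $\tS_{\epsilon,w}$ with reduction $S_{\epsilon,w}$. By Theorem \ref{thm:main}, the $\tS_{\epsilon,w}$ are indecomposable and distinct up to shift.

All reflections are conjugate to $r$, and the restriction of $\tR_g[1]$ to $\Sigma$ is some $\tL_q$ or $\Sigma[1]\oplus\Sigma[-1]$. So the indecomposable objects of $\cE_m$ are the shifts of the $\tR_g$, of $\cO(G)$, and of the
$$\tR_g\,\iota(\tS_{\epsilon,w})\,\tR_{g'}\qquad(g,g'\text{ rotations}).$$

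To distinguish these, consider the generic rank along the graph of $x$, as a function of $x\in G$. For $\iota(\tS_{\epsilon,w})$ it is invariant under $r$ on both sides. Taking the fibre at $(z,z')=(1,0)$ shows that its values on rotations are the numbers $\dim(S_{\epsilon,w})_a$. As $\delta(S_{\epsilon,w})\neq0$, it is not constant. This separates our objects from the $\tR_g$ and from $\cO(G)$.

Finally, suppose that $\tR_g\iota(\tS_{\epsilon,w})\tR_{g'}$ is a shift of $\iota(\tS_{\epsilon',w'})$. Its rank function is then left invariant under $r$ and $grg^{-1}$, which generate $G$ unless $g=1$. So $g=1$, and likewise $g'=1$. Injectivity of $\iota$ gives $(\epsilon,w)=(\epsilon',w')$.
\end{proof}

For $m=3$ there are no letters, and we recover the rank $6+1+3\cdot2\cdot3=25$ of \cite{GT1}.

\end{document}
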